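\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{A sharp bracketing condition for empirical processes of multiple mixing sequences indexed by functions}
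\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the empirical process of a stationary sequence, indexed by a class $\F$ that is bracketed by functions from a space $\B$ of regular observables. Dehling, Durieu and Tusche proved a central limit theorem when the number of brackets grows polynomially. Suppose that $\F$ is covered by $e^{H(\eps)}$ brackets of $L^2$-size $\eps$ and $\B$-norm $A(\eps)$. Under a multiple mixing condition whose constants grow at most exponentially with the order, we prove that the sequential empirical process converges if $\int_0^1\sqrt{H(\eps)\log(2A(\eps)/\eps)}\,d\eps<\infty$. For every monotone pair $(A,H)$ with divergent integral we give a counterexample. The mixing condition holds under a spectral gap on H\"older functions, under geometric strong mixing, and for all ergodic torus automorphisms. We also weaken the entropy condition of Dehling, Durieu and Tusche under their own hypotheses, and show that these hypotheses alone allow no superpolynomial growth. As an application, sets bounded by $C^\beta$ graphs form a Donsker class for an ergodic automorphism of $\T^d$ if and only if $\beta>d-1$.
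\end{abstract}

\section{Introduction}

Let $(X_i)_{i\ge1}$ be a stationary process with marginal distribution $\mu$. Its empirical process assigns to each function $f$ of a class $\F$ the normalized sum $U_n(f)=n^{-1/2}\sum_{i=1}^n(f(X_i)-\mu f)$. For independent data, weak convergence of $U_n$ was proved by Donsker \cite{Don} for indicators of half-lines and by Dudley \cite{Dud78} for general classes of sets. Ossiander \cite{Oss} showed that it suffices to have $\int_0^1\sqrt{\log N(\eps)}\,d\eps<\infty$, where $N(\eps)$ is the number of brackets of $L^2$-size $\eps$ needed to cover $\F$. This allows exponentially many brackets, as one needs for convex sets or for sets with smooth boundaries.

Doukhan, Massart and Rio \cite{DMR} extended Ossiander's theorem to absolutely regular sequences. Under strong mixing, Andrews and Pollard \cite{AP} treated polynomial bracketing numbers. Ben Hariz \cite{BH} and Scholze and Steland \cite{SS} reached exponential ones, with integrability conditions on the entropy that are much stronger than Ossiander's. Phandoidaen and Richter \cite{PR} came within logarithmic factors of Ossiander's integral for causal Bernoulli shifts, assuming that the one-step conditional expectations of the indexing functions are H\"older continuous.

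Orbits of a deterministic dynamical system are not strongly mixing. For them, and for many Markov chains, correlations decay only on a space $\B$ of regular functions, which need not contain $\F$. Building on Dehling, Durieu and Voln\'y \cite{DDV} and on Dehling and Durieu \cite{DD}, Dehling, Durieu and Tusche \cite{DDT} covered $\F$ by brackets with endpoints in $\B$. From a CLT and moment bounds on $\B$ they derived the empirical CLT, provided that polynomially many brackets of size $\eps$ and norm $\exp(C\eps^{-1/\gamma})$ cover $\F$. Here $\gamma$ must exceed a threshold which depends on the process and is at least $1$. In \cite{DDT2} they proved a sequential version under the same kind of entropy condition. Dedecker, Merlev\`ede and P\`ene \cite{DMP} treated sequential empirical distribution functions of torus automorphisms by other methods. To our knowledge, no result in the setting of \cite{DDT} goes beyond polynomial bracketing numbers.

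The aim of the present paper is to find the exact entropy condition in this setting. It turns out to be Ossiander's integral, weighted by the square root of the logarithm of the ratio between the $\B$-norm and the size of the brackets. We prove sufficiency under a multiple mixing condition that is uniform in the number of factors, and we prove that the integral cannot be weakened for any monotone choice of its two ingredients. Uniformity holds in the standard examples, and some such hypothesis is unavoidable. Without it we still improve the theorems of \cite{DDT,DDT2}, but we show that polynomial growth is then the limit.

The main tool is a Bernstein inequality in which the dependence and the $\B$-norm cost a single logarithm. We use the Cantor sets of Merlev\`ede, Peligrad and Rio \cite{MPR}. They iterate their construction on the complement of the Cantor set, which produces a factor $(\log n)^2$ under geometric strong mixing. We average over translates of one Cantor set instead, in the spirit of the fractional covers of Janson \cite{Jan}. This gives $\log n$, the factor obtained by Adamczak \cite{Ada} for geometrically ergodic Markov chains. We combine the inequality with a version of Ossiander's adaptive truncation that stays inside $\B$.

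Section~\ref{s:main} states the results. Section~\ref{s:ex} gives examples of processes and of index classes, and Section~\ref{s:torus} treats ergodic torus automorphisms. The limit theorems are proved in Section~\ref{s:proof} and the counterexamples are constructed in Section~\ref{s:counter}. Three technical proofs are deferred to the Appendix.

\section{Main results}\label{s:main}

Let $(X_i)_{i\ge1}$ be a stationary process in a measurable space $\X$, with marginal distribution $\mu$, and let $\F$ be a uniformly bounded class of measurable functions on $\X$. Put
\[
S_n(f)=\sum_{i=1}^n\bigl(f(X_i)-\mu f\bigr),\qquad U_n(f,t)=\frac{S_{\lfloor nt\rfloor}(f)}{\sqrt n},\qquad U_n(f)=U_n(f,1).
\]
We write $\|\cdot\|_s$ for the norms of $L^s(\mu)$ and $L^s(\Prob)$, and $\|\cdot\|_\infty$ for the supremum norm. Convergence in distribution is understood through outer expectations, as in \cite{VW}. We call $\F$ a \emph{Donsker class} if $(U_n(f))_{f\in\F}$ converges in distribution in $\ell^\infty(\F)$ to a tight Gaussian process.

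Unless stated otherwise, $\B$ is a normed space of measurable functions that contains the constants and satisfies $\|g\|_\infty\le\|g\|_\B$. A space containing unbounded functions can be replaced by its bounded elements, with the norm $\|g\|_\infty+\|g\|_\B$.

\begin{assumption}[Lipschitz operations]\label{a:lip}
There is $K\ge1$ such that, for all $g\in\B$ and all Lipschitz functions $\phi:\R\to\R$, we have $\phi\circ g\in\B$ and
$\|\phi\circ g\|_\B\le K(|\phi(0)|+\operatorname{Lip}(\phi)\|g\|_\B)$.
\end{assumption}

This holds for bounded H\"older functions, for functions of bounded variation, and for bounded measurable functions.

\begin{assumption}[Uniform multiple mixing]\label{a:mix}
There are $K,\ell\ge1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{e:mix}
\biggl|\Cov\biggl(\prod_{j\le r}g_j(X_{i_j}),\prod_{j>r}g_j(X_{i_j})\biggr)\biggr|
\le K^p\bigl(A(1+i_p-i_1)\bigr)^{\ell}\,\theta^{\,i_{r+1}-i_r}
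\end{equation}
for all $1\le r<p$, all $i_1\le\dots\le i_p$, all $A\ge1$, and all $g_1,\dots,g_p\in\B$ with $\|g_j\|_\infty\le1$ and $\|g_j\|_\B\le A$.
\end{assumption}

The following notion is taken from \cite{DDT}.

\begin{definition}
For $l\le u$ in $\B$, the set $[l,u]=\{f: l\le f\le u\}$ is an \emph{$(\eps,A,L^s)$-bracket} if $\|u-l\|_s\le\eps$, $\|l\|_\B\le A$ and $\|u\|_\B\le A$. We call $l$ and $u$ its endpoints.
\end{definition}

Our main theorem needs no separate CLT hypothesis.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:lip} and \ref{a:mix} hold, and let $A,H:(0,1]\to[1,\infty)$ be non-increasing. Suppose that, for every $\eps\in(0,1]$, the class $\F$ is covered by at most $e^{H(\eps)}$ brackets of type $(\eps,A(\eps),L^2)$, and that
\begin{equation}\label{e:int}
\int_0^1\sqrt{H(\eps)\,\log\frac{2A(\eps)}{\eps}}\;d\eps<\infty .
\end{equation}
Then $(U_n(f,t))$ converges in distribution in $\ell^\infty(\F\times[0,1])$ to a tight centred Gaussian process with covariance $\min(t,t')\,\Gamma(f,f')$, where $\Gamma(f,f')=\lim_n\Cov(U_n(f),U_n(f'))$. In particular, $\F$ is a Donsker class.
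\end{theorem}

Condition \eqref{e:int} is the best possible, even for a Bernoulli shift and for brackets that are small in the supremum norm.

\begin{theorem}\label{t:sharp}
There are a process and a space $\B$ satisfying Assumptions \ref{a:lip} and \ref{a:mix} with the following property. Let $A,H:(0,1]\to[1,\infty)$ be any non-increasing functions for which \eqref{e:int} fails. Then there is a class $\F$, covered for every $\eps\in(0,1]$ by at most $e^{H(\eps)}$ brackets of type $(\eps,A(\eps),L^\infty)$, such that $\sup_{f\in\F}|U_n(f)|$ is not bounded in probability.
\end{theorem}

\begin{remark}
(i) If $A$ grows at most polynomially, \eqref{e:int} is Ossiander's condition with the extra weight $\sqrt{\log(2/\eps)}$. By Theorem~\ref{t:sharp}, this weight is needed even when $A\equiv1$.

(ii) Suppose that $\exp(C\eps^{-\rho})$ brackets of type $(\eps,\exp(C\eps^{-1/\gamma}),L^s)$ cover $\F$. Then Theorem~\ref{t:main} applies as soon as
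\[
\rho+1/\gamma<\min(s,2).
\]
For $s<2$, truncate the endpoints at $\pm\sup_\F\|f\|_\infty$ and use $\|u-l\|_2^2\le C\|u-l\|_s^s$. The results of \cite{DDT,DDT2} allow no $\rho>0$ and no $\gamma\le1$.
\end{remark}

We turn to the hypotheses of \cite{DDT}. In the next two assumptions and in Theorem~\ref{t:moment}, $\B$ may be any normed space of integrable functions.

\begin{assumption}[CLT on $\B$]\label{a:clt}
For each $g\in\B$, $U_n(g)$ converges in distribution to a centred, possibly degenerate, normal law.
\end{assumption}

\begin{assumption}[Moment bounds]\label{a:mom}
There are $\G\subset\B$, $s\ge1$, $a\ge-1$ and constants $C_p\in[1,\infty]$, $p\ge2$, such that
\[
\E\,S_n(g)^{2p}\le C_p\sum_{i=1}^p(n\delta)^i\log^{2p+ai}(eA/\delta)
\]
whenever $g\in\G-\G$, $0<\delta\le1\le A$, $\|g\|_s\le\delta$ and $\|g\|_\B\le A$.
\end{assumption}

The bound in \cite{DDT} has $\log(1+\|g\|_\B)$ in place of $\log(eA/\delta)$, so it implies this one. The normalization $a\ge-1$ is also made in the proof given there.

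\begin{theorem}\label{t:moment}
Let Assumptions \ref{a:clt} and \ref{a:mom} hold. Suppose that, for each $q\ge1$, the class $\F$ is covered by $N_q$ brackets of type $(2^{-q},A_q,L^s)$ with endpoints in $\G$, where $A_q\ge1$ is non-decreasing. If
\begin{equation}\label{e:series}
\sum_{q\ge1}\ \inf_{p\ge2}\,(C_pN_q)^{1/(2p)}\sqrt{2^{-q}\log^{2+a}(e2^qA_q)}<\infty,
\end{equation}
then $\F$ is a Donsker class.
\end{theorem}

\begin{remark}\label{r:contains}
Theorem 2.1 of \cite{DDT} is a special case. Its entropy condition, with parameters $r>-1$ and $\gamma>2+a$, gives $N_q=O(2^{q(r+1)/2})$ and $\log A_q=O(2^{q/\gamma})$. Then \eqref{e:series} holds if $C_p<\infty$ for a single $p\ge2$ with
\[
p>\frac{(r+1)\gamma}{2(\gamma-2-a)} .
\]
This is half the threshold in \cite[Remark 2.2]{DDT}. Growth bounds on $C_p$ allow larger classes. For instance, if $C_p\le(Cp)^{\kappa p}$, then choosing $p$ of order $\log N_q$ replaces $(C_pN_q)^{1/(2p)}$ by $\log^{\kappa/2}(2N_q)$.
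\end{remark}

Say that the process is \emph{weakly multiple mixing} if \eqref{e:mix} holds for centred $g_1=\dots=g_p$, with arbitrary constants $K_p,\ell_p$ in place of $K^p,\ell$. The multiple mixing condition of \cite{DDT,DDT2} implies this. That condition has two parameters, an exponent $s$ and a degree $d_0$, and those papers require $L^s$-brackets with $\gamma>d_0+1$. Both parameters can be removed.

\begin{theorem}\label{t:weak}
Let the process be weakly multiple mixing, and let $\F$ be covered by $O(\eps^{-r})$ brackets of type $(\eps,\exp(C\eps^{-1/\gamma}),L^s)$ for some $r,C>0$. Then $\F$ is a Donsker class in each of the following cases:
\begin{itemize}
\item[(i)] $s=1$, $\gamma>1$, and the endpoints of the brackets are uniformly bounded;
\item[(ii)] $s=2$, $\gamma>1/2$, and Assumption~\ref{a:lip} holds.
\end{itemize}
If in addition the finite-dimensional laws of $(U_n(g,t))_{g\in\B,\,t\in[0,1]}$ have centred Gaussian limits, then $U_n$ converges in $\ell^\infty(\F\times[0,1])$ to a tight Gaussian process.
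\end{theorem}

By Theorem~\ref{t:sharp}, (ii) fails for $\gamma=1/2$. The polynomial bound cannot be relaxed either, so Theorem~\ref{t:main} does need control of the constants in \eqref{e:mix}.

\begin{proposition}\label{p:poly}
Let $N:(0,1]\to[1,\infty)$ be non-increasing, with $\limsup_{\eps\to0}\log N(\eps)/\log(1/\eps)=\infty$. Take for $\B$ the bounded measurable functions and $\G=\{g:0\le g\le1\}$. There is a stationary process that satisfies the multiple mixing condition, the CLT and all the moment bounds of \cite{DDT}, with $s=1$ and $a=-1$, and there is a class $\F$ such that:
\begin{itemize}
\item[(i)] for each $\eps\in(0,1]$, at most $N(\eps)$ brackets of type $(\eps,1,L^\infty)$ with endpoints in $\G$ cover $\F$;
\item[(ii)] $\sup_{f\in\F}|U_n(f)|$ is not bounded in probability.
\end{itemize}
\end{proposition}

We do not claim that \eqref{e:series} is optimal for every $a$ and every sequence $(C_p)$, and we do not treat unbounded classes.

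\section{Examples of processes and of classes of functions}\label{s:ex}

From now on, $C$ and $c$ denote positive constants whose values may change. They may depend on the process, on $\B$ and on $\F$, but not on $n$ or on the chaining level $q$.

\subsection{Example 1: Operators with a spectral gap}

\begin{proposition}
Let $\B$ satisfy Assumption~\ref{a:lip}. Let $P$ be the transition operator of a stationary Markov chain, or the transfer operator of a measure preserving map $T$ with $X_i=T^i$. Suppose that $P$ maps $\B$ to $\B$, does not increase $\|\cdot\|_\infty$, and satisfies
\[
\|P^kg\|_\B\le C\|g\|_\B,\qquad \|P^kg-\mu g\|_1\le C\theta^k\|g\|_\B\qquad(k\ge0,\ g\in\B)
\]
for some $\theta<1$. Then Assumption~\ref{a:mix} holds.
\end{proposition}

\begin{proof}
If $|g|,|h|\le1$, then $4gh=\phi(g+h)-\phi(g-h)$ with $\phi(x)=\min(x^2,4)$. Hence $\|gh\|_\B\le2K(\|g\|_\B+\|h\|_\B)$. For a Markov chain, put $h_p=g_p$ and $h_j=g_jP^{i_{j+1}-i_j}h_{j+1}$. By induction, $|h_j|\le1$ and $\|h_j\|_\B\le C^pA$. The covariance in \eqref{e:mix} is at most $\|P^{i_{r+1}-i_r}h_{r+1}-\mu h_{r+1}\|_1$ in absolute value, which gives the claim. For a transfer operator, use $h_1=g_1$ and $h_{j+1}=g_{j+1}P^{i_{j+1}-i_j}h_j$, and bound the covariance by $\|P^{i_{r+1}-i_r}h_r-\mu h_r\|_1$.
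\end{proof}

\subsection{Example 2: Strongly mixing sequences}

Take for $\B$ the bounded measurable functions. The covariance in \eqref{e:mix} is at most $4\alpha(i_{r+1}-i_r)$, where $\alpha(\cdot)$ is the strong mixing coefficient. So Assumption~\ref{a:mix} holds under geometric strong mixing. A uniformly bounded class with ordinary $L^2$-bracketing numbers $N(\eps)$ is therefore Donsker if
\[
\int_0^1\sqrt{\log N(\eps)\,\log(2/\eps)}\;d\eps<\infty .
\]

\subsection{Example 3: Sets with regular boundaries}

Let $\X=\T^d$, $d\ge2$, be identified with $[0,1)^d$ and carry Lebesgue measure $\lambda$. Let $\B$ be the Lipschitz functions. We identify sets with their indicators and write $Z^\delta$ for the closed $\delta$-neighbourhood of $Z$.

\begin{proposition}\label{p:sets}
Let $\mathcal S$ be a class of Borel sets. Suppose that for each $\delta\in(0,1]$ there are at most $\exp(C\delta^{-\rho})$ pairs $(S_0,Z)$, with $Z\supset\partial S_0$ closed and $\lambda(Z^{2\delta})\le C\delta$, such that every $S\in\mathcal S$ satisfies $S\triangle S_0\subset Z^\delta$ for one of the pairs. If $0<\rho<1$, then $\mathcal S$ satisfies the bracketing hypothesis of Theorem~\ref{t:main}.
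\end{proposition}

\begin{proof}
Put $\chi=\min(1,(2-\dist(\cdot,Z)/\delta)^+)$ and
\begin{equation}\label{e:lu}
l=\min(1_{S_0},1-\chi),\qquad u=\max(1_{S_0},\chi).
\end{equation}
These functions are constant near $Z$, and $1_{S_0}$ is locally constant off $Z$. So they are locally, hence globally, $\delta^{-1}$-Lipschitz. Moreover $l\le1_S\le u$ and $u-l=\chi\le1_{Z^{2\delta}}$. Taking $\delta=c\eps^2$ gives $H(\eps)=C\eps^{-2\rho}$ and $A(\eps)=C\eps^{-2}$, which satisfy \eqref{e:int}.
\end{proof}

For $\beta>0$, let $\mathcal S_\beta$ be the class of sets $\{(y,t)\in[0,1)^{d-1}\times[0,1):t\le\psi(y)\}$, where $\psi\ge0$ lies in the unit ball of $C^\beta([0,1]^{d-1})$. This ball has entropy $O(\delta^{-(d-1)/\beta})$ in the supremum norm \cite[Theorem 2.7.1]{VW}. For the set $S_0$ defined by $\psi_0$, let $Z$ be the union of the graph of $\psi_0$ and the boundary of the cube. Then $\lambda(Z^{2\delta})\le C\delta^{\min(\beta,1)}$. So Proposition~\ref{p:sets} applies when $\beta>d-1$.

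It also applies, with $\rho=1/2$, to the convex Borel subsets of $[0,1)^2$. Their Hausdorff entropy is $O(\delta^{-1/2})$ by \cite[Lemma 2.7.8]{VW}. Two convex sets at Hausdorff distance at most $\delta$ differ only within distance $\delta$ of the boundary of either, and this boundary has length at most $4$.

\subsection{Example 4: Rectangles}

Let the data lie in $\R^d$, with a distribution function whose modulus of continuity is $O(|\log x|^{-\gamma})$, and let $\B$ be a H\"older space. By \cite[Proposition 3.2]{DDT}, used with $s=1$, the rectangles satisfy the hypothesis of Theorem~\ref{t:weak}(i) when $\gamma>1$. So $\gamma>1$ suffices for every weakly multiple mixing process. The corresponding condition in \cite{DDT} is $\gamma>s(d_0+1)$.

\section{Application to ergodic torus automorphisms}\label{s:torus}

Let $T$ be the automorphism of $\T^d$ given by an integer matrix $\mathsf M$ of determinant $\pm1$. We assume that $T$ is ergodic, that is, no eigenvalue of $\mathsf M$ is a root of unity. Eigenvalues of modulus one are allowed. We take $X_i=T^i$ on $(\T^d,\lambda)$.

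\begin{proposition}\label{p:torus}
For every $\alpha\in(0,1]$, Assumption~\ref{a:mix} holds for the space of $\alpha$-H\"older functions.
\end{proposition}

Closely related decorrelation estimates are due to Le Borgne and P\`ene \cite{LP} and to Dehling and Durieu \cite{DD}. The Appendix gives a direct proof, which keeps track of the dependence on $p$. As a consequence, the critical smoothness for Donsker classes of sets is the same as for independent data.

\begin{theorem}\label{t:torus}
Let $T$ be an ergodic automorphism of $\T^d$.
\begin{itemize}
\item[(i)] If $\beta>d-1$, the sequential empirical process indexed by $\mathcal S_\beta$ converges to a tight Gaussian process. For $d=2$, the same holds for the convex Borel subsets of $[0,1)^2$.
\item[(ii)] If $\beta\le d-1$, then $\mathcal S_\beta$ is not a Donsker class.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{t:main} and Propositions \ref{p:sets} and \ref{p:torus}.

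For (ii), let $S,S'\in\mathcal S_\beta$ and $f=1_S-1_{S'}$. By \eqref{e:lu}, $f$ is within $C\delta^{\min(\beta,1)}$ in $L^1$ of a function bounded by $1$ with Lipschitz norm $C/\delta$. Apply \eqref{e:mix} to this function, with $p=2$ and $\delta=\theta^{k/(2\ell)}$. This gives $\theta_1<1$, independent of $S$ and $S'$, such that
\[
|\Cov(f,f\circ T^k)|\le\min\bigl(\lambda(S\triangle S'),\,C\theta_1^k\bigr).
\]
Hence $\sup_n\E\,U_n(f)^2\to0$ uniformly as $\lambda(S\triangle S')\to0$. Suppose that $\mathcal S_\beta$ is Donsker. Then $U_n$ is asymptotically uniformly equicontinuous for the $L^2$-semimetric of its Gaussian limit \cite[Example 1.5.10]{VW}. By Fatou's lemma, it is so for $\lambda(S\triangle S')$ as well.

We contradict this by the classical bump construction of Bakhvalov; see \cite{Dud99}. Fix a smooth nonzero $\eta\ge0$ with compact support in $(0,1)^{d-1}$. For small $c$, every function
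\[
\psi_\omega(y)=\tfrac12+cm^{-\beta}\sum_{j\in\{0,\dots,m-1\}^{d-1}}\omega_j\,\eta(my-j),\qquad\omega_j\in\{0,1\},\quad m\ge1,
\]
defines a set $S_\omega\in\mathcal S_\beta$. Each bump has volume $V=cm^{-\beta-d+1}\int\eta$. For large $m$ and $n=\lfloor1/(2V)\rfloor$ we have $nV\in[1/4,1/2]$. So the number of sample points in any bump differs from $nV$ by at least $1/4$, and
\[
\max_\omega U_n(S_\omega)-\min_\omega U_n(S_\omega)\ge\frac{m^{d-1}}{4\sqrt n}\ge c'm^{(d-1-\beta)/2}\ge c'>0 .
\]
Since $\lambda(S_\omega\triangle S_{\omega'})\le Cm^{-\beta}\to0$, equicontinuity fails.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

Throughout, $\eps_q=2^{-q}$. We use repeatedly that
\begin{equation}\label{e:sandwich}
l\le f\le u\quad\Longrightarrow\quad |U_n(f)|\le\max(|U_n(l)|,|U_n(u)|)+\sqrt n\,\mu(u-l).
\end{equation}

\subsection{Two preliminary lemmas}

Both lemmas are proved in the Appendix. The first is the usual cumulant estimate under exponential mixing (compare \cite{BG}), with the dependence on the norms made explicit.

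\begin{lemma}\label{l:cum}
Let $k\ge2$, and let $g_1,\dots,g_k\in\B$ satisfy $\|g_j\|_\B\le A$ and $\|g_j\|_k\le\tau$. Suppose that Assumption~\ref{a:mix} holds, or that the process is weakly multiple mixing and $g_1=\dots=g_k$. Then, with $c_k$ depending only on $k$, $\B$ and the process,
\begin{equation}\label{e:cum}
\sum_{1\le i_1,\dots,i_k\le n}\bigl|\cum\bigl(g_1(X_{i_1}),\dots,g_k(X_{i_k})\bigr)\bigr|\le c_k\,n\,\tau^k\log^{k-1}(e+A/\tau).
\end{equation}
Under either mixing condition, Assumption~\ref{a:clt} holds and $\sup_n\|U_n(g)\|_4<\infty$ for $g\in\B$. Under Assumption~\ref{a:mix}, the finite-dimensional laws of $(U_n(g,t))_{g\in\B,t\in[0,1]}$ converge to centred Gaussian laws with covariance $\min(t,t')\Gamma(g,g')$, where $\Gamma(g,g')=\lim_n\Cov(U_n(g),U_n(g'))$.
\end{lemma}

Say that $\F$ is \emph{approximable} if, for all large $q$, there are a map $l_q:\F\to\B$ with finite range and measurable functions $\Psi_{q,n}$ of $X_1,\dots,X_n$ such that
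\[
\sup_{f\in\F}|U_n(f-l_qf)|\le\Psi_{q,n},\qquad\lim_{q\to\infty}\limsup_{n\to\infty}\|\Psi_{q,n}\|_3=0 .
\]

\begin{lemma}\label{l:red}
Let $\F$ be approximable.
\begin{itemize}
\item[(i)] Under Assumption~\ref{a:clt}, $\F$ is a Donsker class.
\item[(ii)] Suppose that every $g\in\B$ is bounded and satisfies $\sup_n\|U_n(g)\|_3<\infty$, and that the finite-dimensional laws of $(U_n(g,t))_{g\in\B,t\in[0,1]}$ have centred Gaussian limits. Then $U_n$ converges in $\ell^\infty(\F\times[0,1])$ to a tight centred Gaussian process. If the limiting covariance on $\B$ is that of Lemma~\ref{l:cum}, then the covariance on $\F$ is that of Theorem~\ref{t:main}.
\end{itemize}
\end{lemma}

\subsection{A Bernstein inequality}

\begin{proposition}\label{p:bern}
Let Assumption~\ref{a:mix} hold. Let $g\in\B$ satisfy $\|g\|_\infty\le M$ and $\|g\|_\B\le A$, where $0<M\le A$, and put $v=\sup_m\E\,U_m(g)^2$. Then, for all $n\ge1$ and $x>0$,
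\[
\Prob\Bigl(|S_n(g)|>8\sqrt{nvx}+CMx\log\frac{2nA}{M}\Bigr)\le2e^{1-x},
\]
where $C$ depends only on $K$, $\ell$, $\theta$ and $\|1\|_\B$.
\end{proposition}

\begin{proof}
Replacing $g$ by $(g-\mu g)/(2M)$ and $A$ by $\|1\|_\B A/M$, we may assume that $\mu g=0$ and $\|g\|_\infty\le1\le A$. Choose an integer $h\ge1$ with $n\le2^h\le2n$, and then an integer $1\le b\le C\log(2nA)$ with
\begin{equation}\label{e:b}
(3K^2)^{2h}(An)^\ell\theta^{b}\le2^{-h}.
\end{equation}
For $k\in\Z$, let $I_k$ be the set of integers in $((k-1)b,kb]\cap[1,n]$, which may be empty. Fix $|t|\le1/b$ and put
\[
Y_k=\sum_{i\in I_k}g(X_i),\qquad Z_k=1+tY_k+t^2Y_k^2 .
\]
Since $|tY_k|\le1$, we have $e^{tY_k}\le Z_k$. Also $1\le\E Z_k\le\exp(t^2v|I_k|)$. For finite $J\subset\Z$, put
\[
\psi(J)=\E\prod_{k\in J}Z_k,\qquad\pi(J)=\prod_{k\in J}\E Z_k\in[1,e^{t^2nv}].
\]

\emph{Step 1: decoupling.} Each $Z_k$ is a linear combination of products of at most two variables $g(X_i)$, $i\in I_k$, and the absolute values of its coefficients sum to at most $3$. Let $J=J_1\cup J_2$ with $\max J_1+\nu<\min J_2$, where $\nu\ge0$. Expanding the products and applying \eqref{e:mix} to each term gives
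\begin{equation}\label{e:dec}
|\psi(J)-\psi(J_1)\psi(J_2)|\le(3K^2)^{|J|}(An)^\ell\theta^{\nu b}.
\end{equation}

\emph{Step 2: a Cantor set.} Put $\K_0=\{0\}$ and $s_0=1$. For $0\le j<h$, put
\[
\nu_j=\lceil2^j/h\rceil,\qquad\K_{j+1}=\K_j\cup(\K_j+s_j+\nu_j),\qquad s_{j+1}=2s_j+\nu_j .
\]
Then $|\K_j|=2^j$ and $\K_j\subset[0,s_j-1]$. Moreover,
\[
\frac{s_h}{2^h}=1+\sum_{j<h}\frac{\nu_j}{2^{j+1}}\le1+\sum_{j<h}\Bigl(\frac1{2^{j+1}}+\frac1{2h}\Bigr)\le\frac52 .
\]
We claim that $\psi(J)\le\pi(J)(1+2^{-h})^{2^j-1}$ for every translate $J$ of $\K_j$. This is clear for $j=0$. A translate $J$ of $\K_{j+1}$ consists of two translates of $\K_j$ separated by $\nu_j$ indices, and $|J|\le2h\nu_j$. By \eqref{e:b}, the right-hand side of \eqref{e:dec} is at most $(2^{-h})^{\nu_j}\le2^{-h}$. So
\[
\psi(J)\le\pi(J)(1+2^{-h})^{2^{j+1}-2}+2^{-h}\le\pi(J)(1+2^{-h})^{2^{j+1}-1},
\]
which proves the claim. In particular, $\psi(\K_h+u)\le\exp(1+t^2nv)$ for every $u\in\Z$.

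\emph{Step 3: averaging.} Since $n+s_h\le4\cdot2^h$, there is a set $U$ of exactly $4\cdot2^h$ integers containing all integers of $[2-s_h,n]$. Each $k\in\{1,\dots,n\}$ lies in exactly $2^h$ of the sets $\K_h+u$, $u\in U$, and $Y_k=0$ for all other $k$. Hence
\[
\frac{S_n(g)}4=\frac1{|U|}\sum_{u\in U}\ \sum_{k\in\K_h+u}Y_k .
\]
By convexity, $\E e^{tS_n(g)/4}\le\max_u\psi(\K_h+u)\le\exp(1+t^2nv)$. Markov's inequality with $t=\pm\min(\sqrt{x/(nv)},1/b)$ now gives $\Prob(|S_n(g)|>8\sqrt{nvx}+8bx)\le2e^{1-x}$.
\end{proof}

At the truncation levels used in chaining, the remaining factor $\log n$ disappears.

\begin{lemma}\label{l:max}
Let Assumption~\ref{a:mix} hold. Let $0<\sigma\le1\le A$, $H\ge1$ and $L=\log(eAH/\sigma)$. Let $\D\subset\B$ have at most $e^H$ elements, each satisfying
\[
\|g\|_2\le\sigma,\qquad\|g\|_\B\le A,\qquad\|g\|_\infty\le\sigma\sqrt{n/(HL)} .
\]
Then $\|\max_{g\in\D}|U_n(g)|\,\|_3\le C\sigma\sqrt{HL}$.
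\end{lemma}

\begin{proof}
Put $n_*=HL(A/\sigma)^2\ge1$, and note that $\log(2n_*)\le CL$. All $g\in\D$ are bounded by $M=A\min(1,\sqrt{n/n_*})$. By \eqref{e:cum} with $k=2$, they satisfy $v\le C\sigma^2L$. Apply Proposition~\ref{p:bern} with $x=H+y$, take a union bound and integrate in $y$. This gives
\[
\Bigl\|\max_{g\in\D}|U_n(g)|\Bigr\|_3\le C\sigma\sqrt{HL}+CH\,\frac M{\sqrt n}\log\frac{2nA}M .
\]
If $n\le n_*$, then $M/\sqrt n=A/\sqrt{n_*}$ and $nA/M\le n_*$. If $n>n_*$, then $M=A$ and $\log(2n)/\sqrt n\le C\log(2n_*)/\sqrt{n_*}$. In both cases the last term is at most $CHAL/\sqrt{n_*}=C\sigma\sqrt{HL}$.
\end{proof}

\subsection{Chaining inside $\B$}

\begin{proposition}\label{p:chain}
Let Assumption~\ref{a:lip} hold. For $q\ge2$, let $\F$ be covered by at most $N_q$ brackets of type $(\eps_q,A_q,L^2)$, where $A_q$ is non-decreasing. Let $\Phi_q\ge1$ be non-decreasing with $\sum_q\eps_q\Phi_q<\infty$, and put $M_q=3\eps_q\sqrt n/\Phi_q$. Suppose that, for all $n$ and $q$,
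\begin{equation}\label{e:hyp}
\Bigl\|\max_{g\in\D}|U_n(g)|\Bigr\|_3\le C\eps_q\Phi_q
\end{equation}
whenever $\D\subset\B$ has at most $2N_qN_{q+1}$ elements, each with $\|g\|_2\le3\eps_q$, $\|g\|_\B\le4K^2A_{q+1}$ and $\|g\|_\infty\le M_q$. Then $\F$ is approximable.
\end{proposition}

\begin{proof}
Assign to each $f\in\F$ a bracket $[l_qf,u_qf]$ of level $q$ containing it. Write
\[
\Delta_q=u_qf-l_qf,\qquad r_q=f-l_qf\in[0,\Delta_q],\qquad D_q=\min(r_q,M_q)-\min(r_{q+1},M_{q+1}).
\]
The numbers $M_q$ decrease to $0$, so $|D_q|\le M_q$. Fix $q_0$, and let $n$ be so large that $M_{q_0}\ge2A_{q_0}\ge\|\Delta_{q_0}\|_\infty$. Then
\[
f-l_{q_0}f=\sum_{q\ge q_0}D_q,
\]
with uniform convergence. Put $d_q=l_{q+1}f-l_qf=r_q-r_{q+1}$. We have
\[
D_q=d_q-(r_q-M_q)^++(r_{q+1}-M_{q+1})^+ .
\]
Let $\phi_q$ be the projection of $\R$ onto $[-M_q,M_q]$. It follows that $D_q^-\le D_q\le D_q^+$, where
\[
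D_q^-=\phi_q\bigl(d_q-(\Delta_q-M_q)^+\bigr),\qquad D_q^+=\phi_q\bigl(d_q+(\Delta_{q+1}-M_{q+1})^+\bigr).
\]
The functions $D_q^\pm$ depend on $f$ only through its brackets of levels $q$ and $q+1$. So they form a set $\D_q$ of at most $2N_qN_{q+1}$ elements. They are bounded by $M_q$. Since $|d_q|\le\Delta_q+\Delta_{q+1}$, their $L^2$-norms are at most $3\eps_q$. By Assumption~\ref{a:lip}, their $\B$-norms are at most $K(2+2K)A_{q+1}\le4K^2A_{q+1}$. Finally, $(x-M)^+\le x^2/M$ gives
\[
\sqrt n\,\mu(D_q^+-D_q^-)\le\sqrt n\Bigl(\frac{\eps_q^2}{M_q}+\frac{\eps_{q+1}^2}{M_{q+1}}\Bigr)\le\eps_q\Phi_q+\eps_{q+1}\Phi_{q+1}.
\]
By \eqref{e:sandwich},
\[
\sup_{f\in\F}|U_n(f-l_{q_0}f)|\le\sum_{q\ge q_0}\Bigl(\max_{g\in\D_q}|U_n(g)|+2\eps_q\Phi_q\Bigr).
\]
By \eqref{e:hyp}, the right-hand side has $L^3$-norm at most $C\sum_{q\ge q_0}\eps_q\Phi_q$, which tends to $0$ as $q_0\to\infty$.
\end{proof}

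\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $A_q=A(\eps_q)$, $H_q=H(\eps_q)$ and $N_q=e^{H_q}$. By monotonicity, \eqref{e:int} is equivalent to
\begin{equation}\label{e:dyadic}
\sum_{q\ge1}\eps_q\sqrt{H_q\log(2A_q/\eps_q)}<\infty .
\end{equation}
In particular, $H_q\le C\eps_q^{-2}$. Apply Lemma~\ref{l:max} with $\sigma=3\eps_q$, $A=4K^2A_{q+1}$ and $H=3H_{q+1}$. It gives \eqref{e:hyp} with
\[
\Phi_q^2=3H_{q+1}\log\bigl(4eK^2A_{q+1}H_{q+1}/\eps_q\bigr)\le CH_{q+1}\log(2A_{q+1}/\eps_{q+1}).
\]
The sequence $\Phi_q$ is non-decreasing, and $\sum_q\eps_q\Phi_q<\infty$ by \eqref{e:dyadic}. So $\F$ is approximable. Lemmas \ref{l:cum} and \ref{l:red}(ii) complete the proof.
\end{proof}

\subsection{Proof of Theorems \ref{t:moment} and \ref{t:weak}}

\begin{proof}[Proof of Theorem~\ref{t:moment}]
Let $w_q$ be the $q$th term of \eqref{e:series}, and put $L_q=\log(eA_q/\eps_q)$. Since $a\ge-1$, we have $\eps_qL_q\le w_q^2$. Choose $p=p_q$ attaining the infimum in $w_q$ up to a factor $2$.

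Let $q\ge3$ and $n\eps_q\ge L_q$, and let $g\in\G-\G$ satisfy $\|g\|_s\le5\eps_q$ and $\|g\|_\B\le2A_q$. Then $n\eps_qL_q^a\ge1$, so Assumption~\ref{a:mom} gives $\E\,S_n(g)^{2p}\le pC_p(5n\eps_qL_q^{2+a})^p$. Thus, with an absolute constant $C$,
\begin{equation}\label{e:one}
N_q^{1/(2p)}\|U_n(g)\|_{2p}\le Cw_q .
\end{equation}
Consequently, a maximum of $|U_n(g)|$ over $N_q$ such functions has $L^3$-norm at most $Cw_q$.

Fix $q_0\ge3$. For large $n$, let $Q>q_0$ be the largest index with $n\eps_Q\ge L_Q$. Then $Q\to\infty$ as $n\to\infty$, and
\[
\sqrt n\,\eps_Q\le2\sqrt{\eps_{Q+1}L_{Q+1}}\le2w_{Q+1}\to0 .
\]
Assign brackets $[l_qf,u_qf]$ to each $f$, and discard the brackets that are not used. As in \cite{AP}, we build the chain from the finest level backwards. For each bracket of level $q$, select one member of $\F$ in it, and call the bracket of level $q-1$ assigned to that member its parent. Starting from the bracket of $f$ at level $Q$ and passing to parents, we obtain lower endpoints $\pi_Qf=l_Qf,\ \pi_{Q-1}f,\dots,\pi_{q_0}f$.

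The difference $\pi_qf-\pi_{q-1}f$ takes at most $N_q$ values and has $L^s$-norm at most $3\eps_q$. Hence $\|\pi_{q_0}f-l_{q_0}f\|_s\le5\eps_{q_0}$. Let $\D$ be the set of all differences of two lower endpoints of level $q_0$ that have $L^s$-norm at most $5\eps_{q_0}$. It does not depend on $n$, and $|\D|\le N_{q_0}^2$. By \eqref{e:sandwich}, $\sup_f|U_n(f-l_{q_0}f)|$ is at most
\[
\sqrt n\,\eps_Q+\max_f|U_n(u_Qf-l_Qf)|+\sum_{q=q_0+1}^Q\max_f|U_n(\pi_qf-\pi_{q-1}f)|+\max_{g\in\D}|U_n(g)| .
\]
By \eqref{e:one}, the first three terms have total $L^3$-norm at most $o(1)+C\sum_{q>q_0}w_q$.

For the last term, let $p=p_{q_0}$. By Assumption~\ref{a:clt} and the Cram\'er--Wold device, $(U_n(g))_{g\in\D}$ converges to a centred Gaussian vector $(G_g)$. It is bounded in $L^{2p}$ with $2p>3$. So the $L^3$-norm of the last term converges to
\[
\Bigl\|\max_{g\in\D}|G_g|\Bigr\|_3\le|\D|^{1/(4p)}\max_g\|G_g\|_{4p}\le\sqrt3\,N_{q_0}^{1/(2p)}\max_g\|G_g\|_{2p}\le Cw_{q_0}.
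\]
Here we compared Gaussian moments and then used \eqref{e:one} with Fatou's lemma. Hence $\F$ is approximable, and Lemma~\ref{l:red}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
By Lemmas \ref{l:cum} and \ref{l:red}, it suffices to show that $\F$ is approximable.

(i) Let $\G$ be the set of all endpoints, and let $M\ge1$ bound the functions of $\G-\G$. If $g\in\G-\G$, $\|g\|_1\le\delta\le1$ and $\|g\|_\B\le A$ with $A\ge1$, apply \eqref{e:cum} with $\tau^k=M^{k-1}\delta$. The $k$th cumulant of $S_n(g)$ is then $O_k(n\delta\log^{k-1}(eA/\delta))$. The $2p$th moment is a sum of products of $i\le p$ cumulants whose orders add up to $2p$. So Assumption~\ref{a:mom} holds with $s=1$, $a=-1$ and all $C_p$ finite. As in Remark~\ref{r:contains}, \eqref{e:series} holds, and the preceding proof shows that $\F$ is approximable.

(ii) Take $N_q=C2^{rq}$ and $A_q=\exp(C2^{q/\gamma})$. Choose $p\ge2$ with $r/p+1/(2\gamma)<1$, and put
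\[
\sigma=3\eps_q,\qquad L=\log(e+4K^2A_{q+1}/\sigma),\qquad\Phi_q=(2N_qN_{q+1})^{1/(2p)}\sqrt L .
\]
Then $\sum_q\eps_q\Phi_q<\infty$. A function $g$ as in \eqref{e:hyp} satisfies $\|g\|_\infty\le\sigma\sqrt{n/L}$. Hence $\|g\|_k\le\tau:=\sigma(n/L)^{1/2-1/k}$, and $\tau\ge\sigma/\sqrt L$. By \eqref{e:cum}, the $k$th cumulant of $U_n(g)$ is $O_k((\sigma^2L)^{k/2})$. So $\|U_n(g)\|_{2p}\le C\sigma\sqrt L$, which gives \eqref{e:hyp}. Proposition~\ref{p:chain} applies.
\end{proof}

\section{Counterexamples}\label{s:counter}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{The process.} Let $\X$ be the space of sequences $x=(\xi_i,\zeta_i)_{i\ge0}$ with entries in $\{-1,1\}^2$, with the uniform product measure. Let $T$ be the shift and $X_i=T^ix$. Two sequences that first differ at index $j$ are at distance $e^{-j/12}$, and $\B$ is the space of Lipschitz functions. In \eqref{e:mix}, put $k=i_{r+1}-i_r$ and replace $g_1,\dots,g_r$ by functions of the first $k$ coordinates, with errors at most $Ae^{-k/12}$. The two products become independent. So the covariance is at most $2pAe^{-k/12}$, and Assumption~\ref{a:mix} holds.

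\emph{The class.} Put $A_q=A(\eps_q)$, $H_q=H(\eps_q)$ and $L_q=\log(2A_q/\eps_q)$ for $q\ge1$. Let $m_q$ be the least odd integer with $m_q\ge L_q$. If $H$ is unbounded, let $h_q\ge0$ be the largest integer with $2^{h_q+1}-1\le\min(H_q,4^q)$. If $H$ is bounded, let $h_q=0$. In both cases $h_q$ is non-decreasing, and $m_q+h_q\le6L_q$ because $h_q\le2q$. The failure of \eqref{e:dyadic} gives
\begin{equation}\label{e:div}
\sum_{q\ge1}\eps_q\sqrt{m_q2^{h_q}}=\infty .
\end{equation}
(If $H_q>4^q$ infinitely often, the terms do not tend to $0$.) For $w:\{-1,1\}^h\to\{-1,1\}$, put
\[
g_w=\xi_0\,w(\zeta_0,\dots,\zeta_{h-1}),\qquad\phi_{q,w}=\operatorname{sign}\sum_{i<m_q}g_w\circ T^i .
\]
When $h=0$, $w$ is just a sign. For a sequence $v=(v_h)_{h\ge0}$ of such functions, with $v_h$ defined on $\{-1,1\}^h$, put
\[
f_{v,Q}=\frac1{12}\sum_{q=1}^Q\eps_q\,\phi_{q,v_{h_q}},\qquad f_v=\lim_{Q\to\infty}f_{v,Q}.
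\]
Let $\F$ be the class of all $f_v$.

\emph{The brackets.} For $\eps\in(\eps_{Q+1},\eps_Q]$ with $Q\ge1$, use the brackets with endpoints $f_{v,Q}\pm\eps_Q/12$. They cover $\F$ and have width at most $\eps$. Their number is at most $2^{2^{h_Q+1}-1}\le e^{H(\eps)}$. The function $\phi_{q,v_{h_q}}$ depends on at most $6L_q$ initial coordinates, so its norm is at most $3e^{L_q/2}=3\sqrt{2A_q/\eps_q}$. The endpoints therefore have norm at most
\[
\frac1{12}\Bigl(1+3\sqrt{2A_Q}\sum_{q\ge1}2^{-q/2}\Bigr)\le A_Q\le A(\eps).
\]
For $\eps>1/2$, use the single bracket $[-1/12,1/12]$.

\emph{The Gaussian lower bound.} Let $(G(g))_{g\in\B}$ be the centred Gaussian process with covariance $\Gamma$ given by Lemma~\ref{l:cum}. It is linear in $g$, and $G(g\circ T)=G(g)$ almost surely. Given $\zeta$, the variables $g_w\circ T^i$ are independent symmetric signs. So the part of $\phi_{q,w}$ of degree one in the $\xi_i$ is
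\[
\frac{b_q}{m_q}\sum_{i<m_q}g_w\circ T^i,\qquad b_q=\E|\xi_0+\dots+\xi_{m_q-1}|\ge\sqrt{m_q/3}.
\]
The remaining part, and all its shifts, are orthogonal to every $g_{w'}\circ T^k$. Hence the conditional expectation of $G(\phi_{q,w})$, given all the variables $G(g_{w'})$, is $b_qG(g_w)$.

For $z\in\{-1,1\}^h$, the variable $G(\xi_01_{\{(\zeta_0,\dots,\zeta_{h-1})=z\}})$ has variance $2^{-h}$. Choosing the best sign $w(z)$ for each $z$ gives $\E\max_wG(g_w)=\sqrt{2/\pi}\,2^{h/2}$. Put $Z_Q=\max_v|G(f_{v,Q})|$. The functions $v_h$ can be optimized separately, so Jensen's inequality and \eqref{e:div} yield
\[
\E Z_Q\ge\frac1{12}\sum_{q\le Q}\eps_qb_q\sqrt{2/\pi}\;2^{h_q/2}\longrightarrow\infty .
\]
The first two moments of the norm of a Gaussian vector are comparable \cite[Corollary 3.2]{LT}. By the Paley--Zygmund inequality, $\Prob(Z_Q>\E Z_Q/2)\ge c$ for an absolute constant $c>0$.

\emph{Conclusion.} If $H$ is unbounded, there are infinitely many $Q$ with $h_Q<h_{Q+1}$. For such $Q$ we have $f_{v,Q}=(f_v+f_{v'})/2$, where $v'$ is obtained by changing the sign of every $v_h$ with $h>h_Q$. So $\sup_\F|U_n|\ge\max_v|U_n(f_{v,Q})|$, and the right-hand side converges in distribution to $Z_Q$. Thus $\sup_\F|U_n|$ is not bounded in probability.

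If $H$ is bounded, then $\F=\{f,-f\}$, where $f$ corresponds to $v_0=1$. Let $f_Q$ be its partial sums. Both $U_n(f_Q)$ and $U_n(f-f_Q)$ are non-decreasing odd functions of the independent signs $\xi_i$. By Harris' inequality \cite{Har},
\[
\Prob(U_n(f)\ge x)\ge\Prob(U_n(f_Q)\ge x)\,\Prob(U_n(f-f_Q)\ge0)\ge\tfrac12\Prob(U_n(f_Q)\ge x).
\]
The variance of $G(f_Q)$ tends to infinity. So $\liminf_n\Prob(U_n(f)\ge x)\ge1/4$ for every $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:poly}]
We use the standard construction of $k$-wise independent variables from random polynomials \cite{Jof}. Choose $1/4\ge\delta_1>\delta_2>\cdots\to0$ with $N(\delta_k)\ge\delta_k^{-7k}$. Put $n_k=\lceil\delta_k^{-4}\rceil$, and choose a prime $m_k\in[4n_k,8n_k]$. Then $m_k\le\delta_k^{-6}$.

\emph{The process.} Let $X_i=(\xi_i^k)_{k\ge1}$ have independent components, defined as follows. For component $k$, mark each $i\in\Z$ independently with probability $1/(2n_k)$. Attach to each $i$ an independent uniform polynomial $P_i$ of degree less than $k$ over the field $\mathbb F_{m_k}$. Let $\tau(i)$ be the last marked time in $(i-n_k,i]$, and let $\tau(i)=i$ if there is none. Put
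\[
\xi_i^k=P_{\tau(i)}(i-\tau(i)).
\]
This component is stationary, and $\xi_i^k$ depends only on the marks and polynomials with index in $(i-n_k,i]$. Given the marks, its values at any $k$ distinct times are independent and uniform. The same is therefore true unconditionally.

Consider at most $p$ times, split into an earlier and a later group by a gap of at least $R_p=\max_{k<p}n_k$. The two groups of variables $X_i$ are independent: use the finite range for the components $k<p$, and $k$-wise independence for the components $k\ge p$. So the covariance in \eqref{e:mix} vanishes for gaps of at least $R_p$. For $g_1=\dots=g_p=g$ with $|g|\le1$, it is always at most $2\|g\|_1\|g\|_\infty$. This is the multiple mixing condition of \cite{DDT}, with $s=1$ and a constant polynomial. The CLT follows from Lemma~\ref{l:cum}.

A joint cumulant of order $p$ also vanishes when its times have a gap of at least $R_p$. So the $p$th cumulant of $S_n(g)$ is $O_p(n\|g\|_1\|g\|_\infty^{p-1})$. For $g\in\G-\G$ we have $\|g\|_\infty\le2\log(1+\|g\|_\infty)$. The moment bounds of \cite{DDT} follow, with $s=1$ and $a=-1$.

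\emph{The class.} Let $\F$ consist of the functions
\[
x=(x^j)_{j\ge1}\longmapsto\delta_k\,1\bigl\{x^k\in P(\{0,\dots,n_k-1\})\bigr\},
\]
where $k\ge1$ and $P$ is a polynomial of degree less than $k$ over $\mathbb F_{m_k}$. For $\eps\in[\delta_{k+1},\delta_k)$, use the bracket $[0,\eps]$ and one bracket $[f,f]$ for each function of level at most $k$. Their number is at most $1+k\delta_k^{-6k}\le\delta_k^{-7k}\le N(\eps)$. For $\eps\ge\delta_1$, the bracket $[0,\eps]$ suffices. This proves (i).

With probability at least $1/(2e)$, component $k$ has exactly one mark in $[1,2n_k]$, at a time $j\le n_k$. Then the set $P_j(\{0,\dots,n_k-1\})$ has measure at most $1/4$, but contains at least $n_k$ of the variables $\xi^k_1,\dots,\xi^k_{2n_k}$. On this event,
\[
\sup_{f\in\F}U_{2n_k}(f)\ge\delta_k\sqrt{n_k/8}\ge\frac1{\sqrt8\,\delta_k}\longrightarrow\infty .
\]
This proves (ii).
\end{proof}

\section*{Appendix}

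\begin{proof}[Proof of Proposition~\ref{p:torus}]
Write $\R^d=E^u\oplus E^c$, where $E^u$ and $E^c$ are the real invariant subspaces of $\mathsf M$ for the eigenvalues of modulus $>1$ and $\le1$, respectively. Let $|z|_u$ and $|z|_c$ be the norms of the linear form $\langle z,\cdot\rangle$ on these subspaces. Then $|z|\le C(|z|_u+|z|_c)$. Also $|z|_u=\dist(z,V)$, where $V=(E^u)^\perp$ is the invariant subspace of $\mathsf M^{\mathsf t}$ for the eigenvalues of modulus $\le1$.

Suppose that $V$ contained a nonzero integer vector. Its minimal polynomial under $\mathsf M^{\mathsf t}$ would be monic with integer coefficients, and its roots would be nonzero and of modulus at most $1$. By Kronecker's theorem they would be roots of unity, contradicting ergodicity. So $V\cap\Z^d=\{0\}$.

Katznelson's lemma \cite[Lemma 3]{Kat} states that if a real sum $V$ of generalized eigenspaces of an integer $d\times d$ matrix meets $\Z^d$ only in $0$, then $\dist(z,V)\ge c|z|^{-d}$ for all nonzero $z\in\Z^d$. Thus
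\begin{equation}\label{e:kat}
|z|_u\ge c|z|^{-d}\qquad(z\in\Z^d\setminus\{0\}).\tag{A.1}
\end{equation}

Put $k=i_{r+1}-i_r$ and $D=1+i_p-i_1$. We must bound $\Cov(F,G)$, where
\[
F=\prod_{j\le r}g_j\circ T^{i_j-i_{r+1}},\qquad G=\prod_{j>r}g_j\circ T^{i_j-i_{r+1}}.
\]
Negative powers of $\mathsf M$ contract $E^u$ exponentially, and positive powers grow at most polynomially on $E^c$. So there is $\varrho>1$ such that
\begin{align*}
|F(x+y)-F(x)|&\le CpA(\varrho^{-k}|y|)^\alpha&&(y\in E^u),\\
|G(x+y)-G(x)|&\le CpAD^d|y|^\alpha&&(y\in E^c).
\end{align*}
Fix Schwartz probability densities $\varphi_u$ on $E^u$ and $\varphi_c$ on $E^c$ whose Fourier transforms are supported in the unit ball. Put $R=\varrho^{k/2}$, $\tau=R^{-1/(2d)}$, and
\[
\tilde F(x)=\int_{E^u}F(x+Ry)\varphi_u(y)\,dy,\qquad\tilde G(x)=\int_{E^c}G(x+\tau y)\varphi_c(y)\,dy .
\]
Both $\|F-\tilde F\|_\infty$ and $\|G-\tilde G\|_\infty$ are at most $CpAD^d\varrho^{-\alpha k/(4d)}$.

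A frequency $z$ present in both $\tilde F$ and $\tilde G$ satisfies $|z|_u\le1/R$ and $|z|_c\le1/\tau$, hence $|z|\le C/\tau$. If $z\ne0$, then \eqref{e:kat} gives $1/R\ge c\tau^d=cR^{-1/2}$. This is impossible once $k$ exceeds a constant. So $\Cov(\tilde F,\tilde G)=0$ for such $k$, and
\[
|\Cov(F,G)|\le CpAD^d\varrho^{-\alpha k/(4d)} .
\]
For bounded $k$, this estimate is trivial. It implies \eqref{e:mix}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cum}]
Cumulants of order at least $2$ are unchanged by adding constants. So we may centre the $g_j$, which changes $A$ and $\tau$ by constant factors. A joint cumulant is a fixed polynomial in the mixed moments, and by H\"older's inequality it is $O_k(\tau^k)$.

Order the times, and let $m$ be the largest gap between consecutive ones. Replace each mixed moment by the product of its parts on the two sides of this gap. The polynomial then becomes the joint cumulant of two independent groups, which is zero. By \eqref{e:mix}, applied to the functions $g_j/A$, the replacement changes the polynomial by $O_k(A^k(1+m)^{\ell'}\theta^m)$, where $\ell'$ depends on $k$. There are $O_k(n(1+m)^{k-2})$ tuples with largest gap $m$. So the sum in \eqref{e:cum} is at most
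\[
O_k(n)\sum_{m\ge0}(1+m)^{k-2}\min\bigl(\tau^k,\,A^k(1+m)^{\ell'}\theta^m\bigr).
\]
Splitting this series at a large multiple of $\log(e+A/\tau)$ proves \eqref{e:cum}.

The cases $k=2$ and $k=4$ give the bound on $\|U_n(g)\|_4$. Under Assumption~\ref{a:mix}, covariances are absolutely summable, so $\Cov(U_n(g,t),U_n(g',t'))\to\min(t,t')\Gamma(g,g')$. By \eqref{e:cum}, the $k$th cumulant of any finite linear combination of the $U_n(g,t)$ is $O(n^{1-k/2})$. The method of moments gives the Gaussian limits. Under weak multiple mixing, the same argument applies to $U_n(g)$ for a single $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:red}]
We use \cite[Theorem 5.1]{DDT}, which says the following. Let $V_n$ and $V_n^{q}$ be random elements of a complete metric space with metric $d$. Suppose that, for each $q$, $V_n^{q}$ converges in distribution to a measurable separable $V^{q}$, and that $\lim_q\limsup_n\Prob^*(d(V_n,V_n^{q})\ge\delta)=0$ for every $\delta>0$. Then $V^{q}$ and $V_n$ converge in distribution to the same separable limit. In a complete space this limit is tight. If the $V^q$ are centred Gaussian processes, so is the limit, and the covariances converge.

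For (i), take $V_n^q(f)=U_n(l_qf)$. This is a continuous function of a finite random vector, which has a Gaussian limit by the Cram\'er--Wold device.

For (ii), we use the classical dyadic maximal inequality; see \cite{SS} for a similar use. Let $\D$ be a uniformly bounded class. Suppose that, for all $m\ge m_0$, $\sup_\D|S_m|$ has a majorant that is a measurable function of $X_1,\dots,X_m$ with $L^3$-norm at most $\eta\sqrt m$. Each interval $(0,k]$, $k\le n$, is a disjoint union of intervals $(i2^j,(i+1)2^j]$, at most one for each $j$. Those shorter than $m_0$ contribute a bounded amount. By stationarity, $\max_{k\le n}\sup_\D|S_k|$ has a measurable majorant with $L^3$-norm at most
\begin{equation}\label{e:dy}
O(m_0)+\sum_{2^j\le n}(n2^{-j})^{1/3}\,\eta\,2^{j/2}\le O(m_0)+C\eta\sqrt n .\tag{A.2}
\end{equation}
Applied to $\D=\{f-l_qf:f\in\F\}$, this shows that $\sup_{f,t}|U_n(f-l_qf,t)|$ has a majorant whose $L^3$-norm tends to $0$ as $n\to\infty$ and then $q\to\infty$.

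Next apply \eqref{e:dy} to the finite range of $l_q$, on each of $R$ equal subintervals of $[0,1]$. With $t_R=\lfloor Rt\rfloor/R$, we get
\[
\limsup_n\Bigl\|\sup_{f,t}|U_n(l_qf,t)-U_n(l_qf,t_R)|\Bigr\|_3=O_q(R^{1/3-1/2}).
\]
Choose $R=R(q)\ge q$ so that this is at most $1/q$, and take $V_n^q(f,t)=U_n(l_qf,t_R)$. This is again a continuous function of a finite vector with a Gaussian limit. The convergence in (ii) follows.

Finally, suppose that the covariance on $\B$ is that of Lemma~\ref{l:cum}. Then the limit has covariance $\min(t,t')\lim_q\Gamma(l_qf,l_qf')$. Approximability shows that $U_n(f)$ is bounded in $L^3$ for each $f\in\F$. So $\Cov(U_n(f),U_n(f'))$ converges to the covariance of the limit at $t=t'=1$, which identifies $\lim_q\Gamma(l_qf,l_qf')$ with $\Gamma(f,f')$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ada} Adamczak, R. (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} \textbf{13} 1000--1034.

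\bibitem{AP} Andrews, D.W.K. and Pollard, D. (1994). An introduction to functional central limit theorems for dependent stochastic processes. \emph{Int. Stat. Rev.} \textbf{62} 119--132.

\bibitem{BH} Ben Hariz, S. (2005). Uniform CLT for empirical process. \emph{Stochastic Process. Appl.} \textbf{115} 339--358.

\bibitem{BG} Bj\"orklund, M. and Gorodnik, A. (2020). Central limit theorems for group actions which are exponentially mixing of all orders. \emph{J. Anal. Math.} \textbf{141} 457--482.

\bibitem{DMP} Dedecker, J., Merlev\`ede, F. and P\`ene, F. (2013). Empirical central limit theorems for ergodic automorphisms of the torus. \emph{ALEA} \textbf{10} 731--766.

\bibitem{DD} Dehling, H. and Durieu, O. (2011). Empirical processes of multidimensional systems with multiple mixing properties. \emph{Stochastic Process. Appl.} \textbf{121} 1076--1096.

\bibitem{DDT} Dehling, H., Durieu, O. and Tusche, M. (2014). Approximating class approach for empirical processes of dependent sequences indexed by functions. \emph{Bernoulli} \textbf{20} 1372--1403.

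\bibitem{DDT2} Dehling, H., Durieu, O. and Tusche, M. (2014). A sequential empirical CLT for multiple mixing processes with application to $\mathcal B$-geometrically ergodic Markov chains. \emph{Electron. J. Probab.} \textbf{19}, no.~87.

\bibitem{DDV} Dehling, H., Durieu, O. and Voln\'y, D. (2009). New techniques for empirical processes of dependent data. \emph{Stochastic Process. Appl.} \textbf{119} 3699--3718.

\bibitem{Don} Donsker, M.D. (1952). Justification and extension of Doob's heuristic approach to the Kolmogorov--Smirnov theorems. \emph{Ann. Math. Statist.} \textbf{23} 277--281.

\bibitem{DMR} Doukhan, P., Massart, P. and Rio, E. (1995). Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{31} 393--427.

\bibitem{Dud78} Dudley, R.M. (1978). Central limit theorems for empirical measures. \emph{Ann. Probab.} \textbf{6} 899--929.

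\bibitem{Dud99} Dudley, R.M. (1999). \emph{Uniform Central Limit Theorems}. Cambridge Univ. Press.

\bibitem{Har} Harris, T.E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} \textbf{56} 13--20.

\bibitem{Jan} Janson, S. (2004). Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms} \textbf{24} 234--248.

\bibitem{Jof} Joffe, A. (1974). On a set of almost deterministic $k$-independent random variables. \emph{Ann. Probab.} \textbf{2} 161--162.

\bibitem{Kat} Katznelson, Y. (1971). Ergodic automorphisms of $T^n$ are Bernoulli shifts. \emph{Israel J. Math.} \textbf{10} 186--195.

\bibitem{LP} Le Borgne, S. and P\`ene, F. (2005). Vitesse dans le th\'eor\`eme limite central pour certains syst\`emes dynamiques quasi-hyperboliques. \emph{Bull. Soc. Math. France} \textbf{133} 395--417.

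\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{MPR} Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, IMS Collections \textbf{5} 273--292.

\bibitem{Oss} Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} \textbf{15} 897--919.

\bibitem{PR} Phandoidaen, N. and Richter, S. (2021). Empirical process theory for nonsmooth functions under functional dependence. arXiv:2108.08512.

\bibitem{SS} Scholze, F.A. and Steland, A. (2024). On the weak convergence of the function-indexed sequential empirical process and its smoothed analogue under nonstationarity. arXiv:2412.01635.

\bibitem{VW} van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

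\end{thebibliography}

\end{document}
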